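\documentclass{amsart}
\usepackage{amssymb}
\usepackage[letterpaper, margin=1.3in]{geometry}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tcX}{\widetilde{\cX}}
\newcommand{\tbeta}{\widetilde{\beta}}
\newcommand{\tgamma}{\widetilde{\gamma}}
\newcommand{\vmu}{\vec{\mu}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\Mbar}{\overline{\cM}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
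\newcommand{\inner}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Open/relative/local correspondence with independent framings]{Open/relative/local correspondence for independently framed branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the open/relative/local correspondence for a toric Calabi-Yau 3-orbifold with any $s$ Aganagic-Vafa branes, inner or outer, whose rational framings are chosen independently of one another. The genus-zero open invariants are identified with closed Gromov-Witten invariants of a toric Calabi-Yau $(3+s)$-orbifold, which is semi-projective whenever the 3-orbifold is. This removes the hypotheses on the branes in the theorem of Yu-Zhang-Zong, in particular the hypothesis that all framings come from one circle action. We also construct a toric Calabi-Yau $(3+2s)$-orbifold whose closed invariants give the open invariants in every genus and degree. As an application, we extend the known integrality of closed BPS invariants to independent integral framings. The topological vertex in its cyclic framing corresponds in genus zero to a smooth semi-projective Calabi-Yau 6-fold.
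\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}

\subsubsection{The open/closed correspondence}
Mayr \cite{Mayr01} and Lerche-Mayr \cite{LM01} predicted that disks in a toric Calabi-Yau 3-fold with boundary on an Aganagic-Vafa brane are counted by rational curves in a Calabi-Yau 4-fold. Liu-Yu \cite{LY21,LY22} proved this for an outer brane. Their argument in the smooth case passes through relative invariants, which links the prediction to the log/local principle of van Garrel-Graber-Ruddat \cite{vGGR19}. Earlier examples, coming from Looijenga pairs, are due to Bousseau-Brini-van Garrel \cite{BBvG24}. A different open/closed duality, between two local surfaces, was recently obtained in higher genus by Zhou \cite{Zhou26}.

\subsubsection{The multi-component case}
Yu-Zhang-Zong \cite[Theorem 1.1]{YZZ25} treat $s$ branes in a toric Calabi-Yau 3-orbifold $\cX$. They identify the genus-zero open invariants having one boundary component on each brane with formal relative invariants, and with closed invariants of a $(3+s)$-orbifold. Their branes are outer, lie on distinct legs, and have \emph{parallel} framings: a single generic circle in the Calabi-Yau torus $T'$ frames all of them. The proof restricts the equivariant parameters to this circle, which kills all unwanted localization graphs. The multi-brane mirror theorem of Fang-Liu-Yu-Zong \cite{FLYZ26}, which allows inner branes, also uses a single framing circle.

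\subsubsection{Independent framings}
In the theory of the topological vertex \cite{AKMV05,LLLZ09}, each brane has its own framing. The parallel framings form a one-parameter subfamily of this $s$-parameter family. For three branes on the three legs of $\bC^3$, the subfamily contains no triple of integral framings \cite[Remark 8.2]{YZZ25}. Two difficulties appear outside of it. There is no common circle to restrict to, so maps to expanded targets do contribute to the relative invariants. Moreover, the cones that define the closed geometry of \cite{YZZ25} can overlap, so they need not form a fan. In this paper we prove the correspondence for the whole family.

\subsection{The closed geometries}
Let $\cL = \cL_1 \sqcup \dots \sqcup \cL_s$, $s \ge 1$, be a union of Aganagic-Vafa branes in $\cX$. They may be inner or outer, and several may lie on one leg. A framing of $\cL_i$ is a primitive cocharacter $\xi_i$ of $T'$ that acts nontrivially on its leg. Our closed geometry is the quotient
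$$
\tcX = (\cX \times \bC^{2s}) /\!\!/ (\bC^*)^s,
$$
where the $i$-th factor acts on $\cX$ by $\xi_i$ and on the $i$-th copy of $\bC^2$ with weights $(1,-1)$. The stability condition is given by the positions of the branes. This is a toric Calabi-Yau $(3+s)$-orbifold, and it is semi-projective if $\cX$ is. For $s=1$ it is Braverman's degeneration of $\cX$ to a symplectic cut \cite{Braverman01}. Cassia-Longhi-Zabzine \cite{CLZ} related that space to disk potentials and found in examples that it is the 4-fold of Lerche-Mayr.

For higher genus we make each cut twice, at nearby levels, and discard the fixed points at which two cuts cross. The result is a toric Calabi-Yau $(3+2s)$-orbifold $\cW$. It depends only on the framed branes. A torus $\bT = T' \times (\bC^*)^s$ preserves its volume form, and we write $u_1, \dots, u_s$ for the parameters of the second factor.

\subsection{Main results}
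Let $\mu_i$ be a winding around $\cL_i$. It consists of a degree $d_i \ge 1$ and a monodromy, and for an inner brane it may have either direction. Let $\beta \in H_2(\cX,\cL;\bQ)$ have these boundary degrees, and let $\gamma = (\gamma_1, \dots, \gamma_n)$ be units of twisted sectors of age one. (We omit divisor insertions, which are removed by the divisor equation.) We write
$$
N_{g,\beta,\vmu}(\gamma) \in \bQ
$$
for the genus-$g$ open invariant. As in \cite{LLLZ09,FL13}, for independent framings it is \emph{defined} as a signed formal relative invariant (Definition \ref{def:open}). Under the hypotheses of \cite{YZZ25} it is the middle term of \cite[Theorem 1.1]{YZZ25}, and hence equals the open invariant considered there. In Section \ref{sect:data} we define an isomorphism $\beta \mapsto \tbeta$ onto $H_2(\tcX;\bQ)$ and integral equivariant Chen-Ruan classes $\tgamma_1, \dots, \tgamma_s$ of degree $4$.

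\begin{theorem}[See Theorem \ref{thm:zero}]\label{thm:main1}
For arbitrary branes with arbitrary framings, we have
$$
N_{0,\beta,\vmu}(\gamma) = \inner{\gamma, \tgamma_1, \dots, \tgamma_s}^{\tcX}_{0,\tbeta}\,\Big|_{T'}.
$$
\end{theorem}

\begin{theorem}[See Theorem \ref{thm:all}]\label{thm:main2}
For arbitrary branes with arbitrary framings and every $g \ge 0$, we have
$$
N_{g,\beta,\vmu}(\gamma) = (-1)^{s(g-1)} \sum_{\beta' \mapsto \tbeta} \inner{\gamma, \tgamma_1, \dots, \tgamma_s}^{\cW}_{g,\beta'}.
$$
Here the sum of $\bT$-equivariant invariants is finite. It is polynomial in the parameters of $T'$, which we set to $0$, and we set $u_1 = \dots = u_s = 1$.
\end{theorem}

Since branes may share a leg, both theorems cover arbitrary winding profiles, with $s$ the number of boundary components (Remark \ref{rem:profiles}). When the framings are not parallel, $\cW$ is only an open substack of a semi-projective orbifold. We do not prove Theorem \ref{thm:main2} for that larger space.

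The proofs have three steps. We first show that curves running along the cuts do not contribute, by a count of vanishing orders that extends those in \cite{LY22,YZZ25}. We then use capped localization \cite{LLLZ09,MOOP11} to isolate a local model at each point where a cut meets a leg. Its only nonzero invariants are those of cylinders and disks. Finally, we remove the disks that carry no marking. In genus zero they are of higher order in the $u_i$. In higher genus they cancel between the two copies of a cut, like a brane and an anti-brane \cite{Vafa01}. The use of a pair of opposite weights as a genus-counting parameter is taken from Brini-Schuler \cite{BS24}, Yu-Zong \cite{YZ26}, and Schuler \cite{Schuler26}, who also points out that it works in all odd dimensions.

\subsection{Application to BPS integrality}
Following \cite{BBvG24,Yu24,YZZ25}, we transfer the integrality of open BPS invariants to the closed side (Corollary \ref{cor:BPS}). Theorem \ref{thm:main1} makes this possible for every $s$-tuple of integral framings of outer branes on distinct legs. When $\tcX$ is smooth, we obtain cases of the Klemm-Pandharipande conjecture \cite{KP08}.

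\subsection{Outline of the paper}
Section \ref{sect:formal} recalls localization and proves a gluing formula. Section \ref{sect:geometry} constructs the geometries, and Section \ref{sect:invariants} defines the invariants. The two theorems are proved in Section \ref{sect:corr}. Sections \ref{sect:BPS} and \ref{sect:example} contain the application and the example $\cX = \bC^3$.

\section{Gromov-Witten theory of formal relative toric orbifolds}\label{sect:formal}

We work over $\bC$. We write $\eu$ for the equivariant Euler class, $H^\bullet = H^0 - H^1$, and $\Lambda_g^\vee(u) = u^g - \lambda_1 u^{g-1} + \dots + (-1)^g\lambda_g$. The weight of a coordinate is the tangent weight of its axis. Disconnected stable maps are required to be nonconstant on each connected component.

\subsection{Localization}
A fixed point $p$ of a toric orbifold has a chart $[T_p/G_p]$. Torus-fixed stable maps are described by decorated graphs $\Gamma$. An edge $e$ is a cover $C_e$, of degree $d_e$, of a compact invariant line with generic stabilizer $G_e$. A vertex $v$ is a connected component $C_v$ of the preimage of a fixed point. At a flag $(e,v)$ over $p$, the cover has the form $x = \zeta^c$. Here $x$ is a coordinate of $T_p$, of weight $w$, and $\zeta$ is a coordinate on the coarse curve. We call $c \in \bQ_{>0}$ the \emph{contact order}, put $\omega = w/c$, and write $k \in G_p$ for the monodromy.

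By \cite{Liu13}, the graph contributes $|\Aut\,\Gamma|^{-1}\prod_e E(e)\prod_v V(v)$, where
\begin{equation}\label{eqn:loc}
E(e) = \frac{\eu(-H^\bullet(C_e, T)^{\mathrm{mov}})}{d_e|G_e|}, \qquad
V(v) = \int_{\Mbar_v(\cB G_p)} \eu(-H^\bullet(C_v,T_p)) \prod_{e \ni v}\frac{|G_p|\,\eu(T_p^{k_e})}{\omega_e - \psi_e},
\end{equation}
and the insertions at $v$ are included in the integrand. The $\psi$-classes are those of the coarse curve. An unstable vertex contributes $\omega$ if it has one edge and no marking, the insertion if it has one edge and one marking, and $|G_p|\eu(T_p^k)/(\omega+\omega')$ if it has two edges. We call a vertex of the last kind a \emph{simple node}.

The \v{C}ech complex shows that the multiplicity of a weight in $H^\bullet(C_e,T)$ is
\begin{equation}\label{eqn:cech}
f_0 + f_\infty - f.
\end{equation}
Here $f$ is the dimension of the space of sections of that weight over $\bC^* \subset C_e$, and $f_0, f_\infty$ are the dimensions of the subspaces that extend over $0, \infty$.

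Let $L$ be a character of a finite abelian group $G$, with torus weight $\ep$. On a family of twisted curves $C$ with a $G$-torsor, Mumford's relation \cite{Mumford83,BGP08} gives
\begin{equation}\label{eqn:mumford}
\eu(-H^\bullet(C, L \oplus L^{-1})) = \ep^{-\chi(L)}(-\ep)^{-\chi(L^{-1})} = \pm\ep^{2g-2+r},
\end{equation}
where $C$ is connected of genus $g$ and has $r$ markings with nontrivial monodromy on $L$. We call a sum of representations of the form $L \oplus L^{-1}$ \emph{balanced}.

\subsection{Ends and relative invariants}
An \emph{end} is a chart $[\bC_x \times V/G]$ together with the divisor $x=0$. The finite abelian group $G$ and the torus act diagonally, and all torus weights are nonzero. Let $G_0 \subseteq G$ be the subgroup fixing $x$, and put $m = |G_0|$ and $a = |G|/m$. A \emph{winding} is a pair $\mu = (c,k) \in \bQ_{>0} \times G$ such that $k$ acts on $x$ by $e^{2\pi\sqrt{-1}c}$. It describes a cover of $[\bC^*_x/G]$ of degree $d = ac$. The \emph{opposite} end is $[\bC_{1/x} \times V/G]$. Its windings describe the same covers and get the same labels.

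Our relative targets are glued from toric charts and ends along invariant neighborhoods of punctured coordinate axes. An end is glued only along its $x$-axis. As in \cite{LLLZ09,YZZ25}, their invariants are defined by the relative localization formula \cite{Li02,GV05,AF16}, which we now recall.

Let $F$ be the generating function of disconnected invariants. It has variables for the degrees on the compact lines, a square-zero variable for each interior marking, and variables $p_\mu$ at each end for the relative markings. A connected curve of genus $g$ with $\ell$ relative markings has weight $\lambda^{2g-2+\ell}$. The connected invariants are the coefficients of $\log F$. The formula reads
\begin{equation}\label{eqn:relloc}
F = \Big(\bigotimes_{\text{ends}} \Psi\Big) F^\circ .
\end{equation}
Here $F^\circ$ is the graph sum \eqref{eqn:loc} in which edges may stop at an end, with $T$ the logarithmic tangent bundle. The operator $\Psi$ acts on polynomials in the $p_\mu$ and preserves the total degree. It depends only on the end and on the restrictions of the insertions to it. The entries of $\Psi - 1$ are rational combinations of integrals over spaces of rubber maps to $[\bP^1/G]$, with integrand
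\begin{equation}\label{eqn:rubber}
\frac{1}{w-\psi}\;\eu(-H^\bullet(C,V))\prod_{\text{nodes}}\eu(V^k)
\end{equation}
times the insertions. In this expression $w$ is the weight of $x$, $\psi$ is the target class, and the nodes are those joining $C$ to the edges.

\subsection{Gluing}
Two opposite ends can be \emph{glued}: we delete their divisors and identify the two copies of $[\bC_x^* \times V/G]$. We always require the insertions to restrict to the same multiple of some $\one_k$, $k \in G_0$, on the two ends. Put
$$
E^0(\mu) = \frac{1}{dm\,\eu(V^k)}, \qquad \mathsf{C} = \exp\Big(\sum_\mu \frac{1}{E^0(\mu)}\frac{\partial^2}{\partial p_\mu\partial\bar p_\mu}\Big),
$$
where $p_\mu, \bar p_\mu$ are the variables of the two ends. The next lemma adapts the gluing formula of \cite{LLLZ09}.

\begin{lemma}\label{lem:glue}
Suppose that $V$ is balanced.
\begin{enumerate}
\item The only nonzero connected invariants of the \emph{trivial tube} $[\bP^1 \times V/G]$, relative to $0$ and $\infty$, are those of the \emph{cylinders}: genus zero, no interior marking, and the same single winding $\mu$ at both ends. Their value is $E^0(\mu)$.
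\item Gluing two opposite ends replaces $F$ by $(\mathsf{C}F)|_{p = \bar p = 0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eqn:mumford}, the invariant is a scalar times the degree of the virtual class of a proper space of relative maps to $[\bP^1/G]$. With $\ell \ge 2$ relative and $n$ interior markings, the virtual dimension is $2g-2+\ell+n$. It vanishes only for a cylinder, which has $dm$ automorphisms.

(2) Consider the pairing $(P,Q) \mapsto \mathsf{C}(P(p)Q(\bar p))|_{p=\bar p=0}$. Its inverse tensor is $\exp(\sum E^0(\mu)p_\mu\bar p_\mu)$, which is $F^\circ$ for the trivial tube. By (1) and \eqref{eqn:relloc}, this tensor is fixed by $\Psi \otimes \bar\Psi$. Each graded piece is finite-dimensional, so the pairing is preserved as well. We may therefore omit both rubber operators from $(\mathsf{C}F)|_{p=\bar p=0}$.

The result is a graph sum in which edges $e', e''$ of equal winding at the two ends are joined into an edge $e$, with factor $E(e')E(e'')/E^0(\mu)$. The edges $e, e', e''$ and the cylinder are the same cover over $\bC^*$. The four endpoints of $e'$ and $e''$ have the same local models as the four endpoints of $e$ and the cylinder. By \eqref{eqn:cech}, the factor equals $E(e)$.
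\end{proof}

\section{Multi-component geometries}\label{sect:geometry}

\subsection{Toric Calabi-Yau 3-orbifolds}
Let $N \cong \bZ^3$ have dual lattice $M$. Let $\cX$ be a toric Calabi-Yau 3-orbifold with fan $\Sigma$, ray generators $b_l$, and toric divisors $[z_l]$. There is $\delta \in M$ with $\inner{\delta,b_l}=1$ for all $l$. Put $N' = \ker\delta$, $M' = M/\bZ\delta$ and $T' = N' \otimes \bC^*$. As in \cite{YZZ25}, we assume that $\cX$ is a union of charts at fixed points of a semi-projective toric Calabi-Yau 3-orbifold. Let $\Delta \subset M_\bR$ be a moment polyhedron of the latter.

The boundary $\partial\Delta$ is the graph of a convex piecewise linear function on the plane $M'_\bR$. Its edges project to the toric graph $H_0 \subset M'_\bR$, which we call the \emph{web}.

\subsection{Framed branes and formal relative geometry}\label{sect:cut}
A \emph{framed point} is a pair $(q,\xi)$. Here $q$ is an interior point of an edge of the web, dual to a cone $\tau = \inner{b_l,b_{l'}}$ of $\Sigma$, and $\xi \in N'$ is primitive and not in the span of $\tau$. A framed Aganagic-Vafa brane is specified by a framed point, $q$ being the image of its core circle. We put
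$$
h(\,\cdot\,) = \inner{q - \cdot\,,\xi}, \qquad H = \{h=0\} \subset M'_\bR .
$$
The line $H$ crosses the edge transversally at $q$. The \emph{positive side} is the side $h>0$.

The cones $\inner{b_l,b_{l'},-\xi}$ and $\inner{b_l,b_{l'},\xi}$ define opposite ends, with
$$
G = N'/\inner{b_l-b_{l'},\xi}, \qquad V = L \oplus L^{-1}.
$$
The coordinates of $V$ are $z_l, z_{l'}$, and $G_0$ is the generic stabilizer of the leg. Since $\xi$ is primitive, $G$ acts faithfully on $L$. The weight $\ep \in M'_\bQ$ of $z_l$ is determined by $\inner{\ep,\xi}=0$ and $\inner{\ep,b_l-b_{l'}}=1$. The integer $a$ is the denominator of the rational framing of \cite{YZZ25}. For a winding $\mu = (c,k)$, we set
$$
\kappa(\mu) = \ep \ \text{ if } k=1, \qquad \kappa(\mu) = 1 \ \text{ if } k \ne 1 .
$$
Thus $1/E^0(\mu) = \pm dm\,\kappa(\mu)^2$.

To \emph{cut} $\cX$ at $(q,\xi)$, we break the edge at $q$, close its positive side with the first end, and close its negative side with the second. Gluing undoes this operation. Cutting at finitely many framed points gives relative formal toric Calabi-Yau 3-orbifolds, which we call \emph{pieces}. The volume form of $\cX$ extends to a nowhere vanishing logarithmic form on each piece. A piece may consist of one end alone, in which case $F=1$.

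\subsection{Closed geometry}\label{sect:closed}
Let the branes $\cL_i$ be given by $(q_i,\xi_i)$, $i=1,\dots,s$, with the $q_i$ distinct. We add a subscript $i$ to the notation above. The pieces do not change when the $q_i$ move slightly along their edges. We may thus assume that the lines $H_i$ are distinct and miss the vertices of the web, that no two meet on the web, and that no three are concurrent.

Consider the polyhedron
$$
\widetilde\Delta = \{(v,r) \in \Delta \times \bR^s : r_j \ge 0,\ r_j + h_j(v) \ge 0 \text{ for all } j\}.
$$
Its inward normals in $N \oplus \bZ^s$ are $(b_l,0)$, $(-\xi_j,e_j)$ and $(0,e_j)$. We call the corresponding homogeneous coordinates $z_l$, $x_j$ and $y_j$. The bounded faces lie in the locus where $v \in \partial\Delta$ and $r_j = \max(0,-h_j(v))$. Hence the vertices and bounded edges of $\widetilde\Delta$ are those of the planar graph $H_0 \cup H_1 \cup \dots \cup H_s$. There are three types of vertices:
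\begin{itemize}
\item \emph{trivalent vertices} of the web;
\item \emph{cut points}, in $H_0 \cap H_i$ with $i \ge 1$;
\item \emph{crossings}, in $H_i \cap H_j$ with $i,j \ge 1$ distinct.
\end{itemize}
The point $q_i$ is a cut point, but $H_i$ may contain others. Every vertex lies on exactly $3+s$ facets, so the normal fan defines a semi-projective toric orbifold.

\begin{definition}
The closed geometry $\tcX$ is the union of the charts of this orbifold at the vertices lying on cells dual to cones of $\Sigma$.
\end{definition}

If $\cX$ is semi-projective, these are all the charts. The monomials
$$
t_0 = \prod_l z_l, \qquad t_j = x_jy_j \quad (1 \le j \le s)
$$
are functions on $\tcX$, and their product vanishes simply along every toric divisor. So $\tcX$ is Calabi-Yau. We denote their weights by $u_0 = \delta, u_1, \dots, u_s$. The subtorus $T'$ is cut out by $u_0 = \dots = u_s = 0$.

We will use the following description of the charts. The coordinates at a vertex split into \emph{blocks} $0, \dots, s$, and the product of the coordinates in block $j$ is $t_j$. If the vertex is not on $H_j$, then block $j$ is the single coordinate $t_j$. Otherwise it has two coordinates, or three if $j=0$ and the vertex is trivalent. The $T'$-weights of the coordinates in blocks of size at least two point along the edges of the planar graph at the vertex. In particular, the chart at a cut point on $H_i$ is
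\begin{equation}\label{eqn:chart}
[\bC^2_{x_i,y_i} \times (L \oplus L^{-1})/G] \times \bC^{s-1},
\end{equation}
with $G$ and $L$ as in Section \ref{sect:cut} for the framing $\xi_i$. Its $x_i$-axis lies over the positive side.

\subsection{Doubled geometry}\label{sect:double}
Put $\xi_{s+i} = \xi_i$, and let $h_{s+i}$ be $h_i$ minus a small positive constant. We choose the constant so that the strip between $H_i$ and $H_{s+i}$ contains no trivalent vertex and no cut point of another line, and so that general position is kept. Apply the construction above to $h_1, \dots, h_{2s}$.

\begin{definition}
The doubled geometry $\cW$ is the union of the resulting charts at trivalent vertices and cut points. The subtorus $\bT \cong T' \times (\bC^*)^s$ of its dense torus is given by $u_0=0$ and $u_{s+i} = -u_i$ for $1 \le i \le s$.
\end{definition}

\section{Open/relative/local Gromov-Witten invariants}\label{sect:invariants}

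\subsection{Formal relative invariants}
For smooth pieces with integral framings, the following result is due to \cite{LLLZ09}. We include a proof for orbifolds. (An orbifold version of that theory by Hu is announced in \cite{YZZ25}.)

\begin{proposition}\label{prop:const}
Let $F$ be the $T'$-equivariant generating function of a piece, with insertions that are units of age-one sectors of $\cX$. After the substitution $p_\mu \mapsto \kappa(\mu)p_\mu$, its coefficients are rational numbers.
\end{proposition}

\begin{proof}
By the virtual dimension formula, each coefficient is a homogeneous rational function of degree zero in two variables. We show that it has no poles.

\emph{Edges.} Consider a flag of contact order $c$ along the first axis of a chart with weights $w_1,w_2,w_3$. Over $\bC^* \subset C_e$, the weight vectors in the second direction are the sections $\zeta^{-r}\partial_2$, where $r$ runs over a coset of $\bZ$ in $\bQ$ determined by the monodromy. Such a section has weight $w_2+r\omega$, and it extends if and only if $r \le 0$. The volume form makes the two normal directions dual over $\bC^*$. The dual section has the opposite weight. It extends if and only if $r \ge c$ at a trivalent vertex, and if and only if $r \ge 0$ at an end. By \eqref{eqn:cech}, $E(e)$ is therefore a Laurent monomial in the weight of its line, times one factor for each endpoint. This factor is
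\begin{equation}\label{eqn:P}
\prod_{0<r<c}(w_2+r\omega)
\end{equation}
at a trivalent vertex, and $1/\kappa(\mu)$ at an end.

\emph{Rubber.} For a rubber map, let $r$ be the sum of $2g-2+\ell+n$ over its connected components, where $\ell$ counts the contact points on both sides. The virtual dimension is $r-1$. Multiply the integral of \eqref{eqn:rubber} by the factors $\kappa$ of the relative markings and $1/\kappa$ of the adjacent edges. By \eqref{eqn:mumford} and the faithfulness of $L$, the result is a rational multiple of $(\ep/w)^r$.

\emph{Vertices.} At a stable vertex, the denominator $\eu(H^0(C_v,T_p))$ divides the factor $\eu(T_p^k)$ of any flag. Now consider a simple node joining the first and second axes, with contact orders $c_1, c_2$. Its denominator is $w_1/c_1+w_2/c_2$. The two monodromies are inverse, so $c_2$ lies in the coset of the first flag. If $c_2<c_1$, the factor $r=c_2$ of \eqref{eqn:P} cancels the denominator. The case $c_1<c_2$ is symmetric. If $c_1=c_2$, the denominator is a multiple of $w_3$. In that case the monodromy fixes the third axis, so $\eu(T_p^k)$ cancels it.

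It follows that each graph has poles only along the weights of the lines covered by its edges.

\emph{The remaining poles.} Fix $0 \ne \alpha \in M'_\bQ$. The compact lines whose weight is proportional to $\alpha$ are pairwise disjoint. Let $l_\alpha$ be their union. From each fixed map, delete the connected components of the preimage of $l_\alpha$ that have positive degree, rubber included. Group the fixed maps according to what is left. By the preceding steps, what is left contributes no pole along $\alpha=0$.

Within a group, the sum over the deleted parts is the localization formula for finitely many integrals over proper spaces of relative stable maps to $l_\alpha$. These maps have one additional marking for each attached edge $e$. The only inverted classes in the integrands are the Euler class of the cohomology of the normal bundle of $l_\alpha$ and the classes $\omega_e-\psi_e$. The kernel of $\alpha$ acts trivially on these spaces, up to a finite cover, and with nonzero weight in every inverted class. Let $\alpha'$ be a second coordinate. The integrands then expand in powers of $1/\alpha'$ with coefficients in non-localized equivariant cohomology. So the integrals lie in $\bQ[\alpha](\!(1/\alpha')\!)$ and have no pole along $\alpha=0$.
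\end{proof}

\subsection{Open invariants}
Cut $\cX$ at the framed points $(q_i,\xi_i)$ only. Let $F$ be the product of the generating functions of the pieces, and let $\mathsf{C}_i$ be the contraction operator at $q_i$. The series $\log(\mathsf{C}_1\cdots\mathsf{C}_sF)$ counts connected curves assembled from curves in the pieces by matching some of the relative markings across the cuts. The unmatched markings play the role of boundary components. This is the rule of \cite{AKMV05} for inner branes. For outer branes on distinct legs there is nothing to match.

\begin{definition}\label{def:open}
Let $\vmu$ be a list of windings $\mu_b = (c_b,k_b)$, each at one of the ends. Let $R_{g,\beta,\vmu}(\gamma)$ be the count in $\log(\mathsf{C}_1\cdots\mathsf{C}_sF)$ of curves of total genus $g$ and class $\beta \in H_2(\cX,\cL;\bQ)$, with insertions $\gamma$ and labeled unmatched markings of windings $\vmu$. The open invariant is
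$$
N_{g,\beta,\vmu}(\gamma) = R_{g,\beta,\vmu}(\gamma)\prod_b(-1)^{\ceil{c_b}-1}\kappa(\mu_b).
$$
\end{definition}

It is a rational number by Proposition \ref{prop:const}. The signs and the relative insertions $\kappa$ are those of \cite{YZZ25}, once the two rays of each $\tau_i$ are ordered as they are there.

\begin{remark}
Suppose that $\xi_i = \pm\xi$ for all $i$, with $\xi$ generic. Then we may evaluate each graph at $\ep=0$, where all rubber terms vanish. What remains is a sum over fixed open maps, with disk factors given by \eqref{eqn:P}. Up to sign conventions, this is the localization definition of \cite{KL01,FLT12}.
\end{remark}

\begin{remark}\label{rem:profiles}
It suffices to treat one boundary component on each brane, on its positive side. Indeed, a brane without boundary components can be dropped by Lemma \ref{lem:glue}(2). A brane with several can be replaced by adjacent copies with the same framing, one for each component. We give the components on the positive side to the copies nearest that side. The new pieces are trivial tubes, so they carry only cylinders, and by our ordering no cylinder has two unmatched ends. Each cylinder cancels against one factor $1/E^0$, so the invariant is unchanged. Finally, replacing $\xi_i$ by $-\xi_i$ exchanges the two sides.
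\end{remark}

From now on $\vmu = (\mu_1,\dots,\mu_s)$, where $\mu_i = (c_i,k_i)$ is on the positive side of $q_i$ and $c_i = d_i/a_i$. The class $\beta$ has boundary degree $d_i$ on $\cL_i$.

\subsection{Corresponding data}\label{sect:data}

\subsubsection{Corresponding curve classes}
The circle $\xi_i$ acts transitively on the core of $\cL_i$, and so it rationally trivializes every equivariant line bundle there. This lifts $[z_l]$ to a class $\bar z_l \in H^2(\cX,\cL;\bQ)$. Let $\bar x_i$ be $1/a_i$ times the boundary degree on $\cL_i$. These classes span $H^2(\cX,\cL;\bQ)$, and the argument principle gives
$$
\sum_l \inner{v,b_l}\bar z_l = \sum_i \inner{v,\xi_i}\bar x_i \qquad (v \in M).
$$
Together with $[y_i]=-[x_i]$, these are the defining relations of $H^2(\tcX;\bQ)$. Both spaces have dimension $b_2(\cX)+s$, so they are isomorphic. Let $\beta \mapsto \tbeta$ be the dual isomorphism. In particular,
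$$
[x_i]\cdot\tbeta = c_i>0 .
$$
A compact line of a piece is sent to the sum of the lines of $\tcX$ over the same segment of the web. To see this, compute degrees by the $T'$-fixed point formula. The terms at interior cut points cancel, and the weight of $[z_l]$ at $q_i$ annihilates $\xi_i$, as the trivialization requires.

For a class $\beta'$ of $\cW$, we write $\beta' \mapsto \tbeta$ if $[z_l]\cdot\beta' = [z_l]\cdot\tbeta$ for all $l$ and $([x_i]+[x_{s+i}])\cdot\beta' = c_i$ for all $i$. These conditions are unaffected by adding a line over a segment of the web that crosses a strip.

\subsubsection{Corresponding insertions}
The sectors of $\cX$ are also sectors of $\tcX$ and of $\cW$, so $\gamma$ makes sense there. Write $\tau_i = \inner{b_l,b_{l'}}$. Let $\eta_i \in M_\bQ$ take the values $1,0,0$ on $b_l,b_{l'},\xi_i$. On both $\tcX$ and $\cW$, define the equivariant classes
$$
\Theta_i = \sum_{\inner{\eta_i,b_r}\ge1}[z_r], \qquad
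\tgamma_i = \begin{cases}
[x_i]\,\Theta_i & \text{if } k_i=1,\\
[x_i]\,\one_{k_i} & \text{if } k_i \in G_0\setminus\{1\},\\
\one_{k_i} & \text{if } k_i \notin G_0,
\end{cases}
$$
where $G_0 \subseteq G$ are the groups at $q_i$. Here $\one_{k_i}$ is the unit of the sector at which the endpoint of the cover $\mu_i$ evaluates. It has age $1$ in the second case and age $2$ in the third.

\begin{lemma}\label{lem:ins}
At a crossing, $\tgamma_i$ restricts to a multiple of $u_0$. After setting $u_0=0$, it restricts to a multiple of $u_i$ at each vertex off $H_i$, and to zero at each vertex of $H_i$ other than $q_i$. At $q_i$ it restricts to $\kappa(\mu_i)[x_i]\one_{k_i}$ if $k_i \in G_0$, and to $\one_{k_i}$ otherwise.
\end{lemma}

\begin{proof}
Off $H_i$, the class $[x_i]$ restricts to $0$ or $u_i$. If $k_i \ne 1$, its sector contains only fixed points on the edge dual to $\tau_i$, and only $q_i$ if $k_i \notin G_0$. This settles the last two cases.

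At a crossing, $\Theta_i$ restricts to $0$ or $u_0$. By convexity of $\Delta$, the numbers $\inner{\eta_i,b_r}$ are strictly monotone along the sequence of regions of $M'_\bR \setminus H_0$ met by $H_i$. So at a cut point of $H_i$ other than $q_i$, the sum $\Theta_i$ contains both or neither of the two adjacent divisors, and restricts to $u_0$ or $0$. At $q_i$ it restricts to the weight of $z_l$.
\end{proof}

The closed invariants of $\tcX$ and $\cW$ are defined by \eqref{eqn:loc} for their dense tori. It is part of the theorems below that they can be restricted to $T'$ and $\bT$ respectively.

\section{The correspondences}\label{sect:corr}

\begin{theorem}\label{thm:zero}
The rational function $\inner{\gamma,\tgamma_1,\dots,\tgamma_s}^{\tcX}_{0,\tbeta}$ is regular at the generic point of $\{u_0=\dots=u_s=0\}$. Its restriction to this locus is $N_{0,\beta,\vmu}(\gamma)$.
\end{theorem}

\begin{theorem}\label{thm:all}
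The invariants $\inner{\gamma,\tgamma_1,\dots,\tgamma_s}^{\cW}_{g,\beta'}$ can be restricted to $\bT$. For each $g$, the restriction is nonzero for only finitely many $\beta' \mapsto \tbeta$. We have
$$
\sum_{g\ge0}\frac{(-1)^{s(g-1)}\lambda^{2g}}{(u_1\cdots u_s)^{2g-1}}\sum_{\beta'\mapsto\tbeta}\inner{\gamma,\tgamma_1,\dots,\tgamma_s}^{\cW}_{g,\beta'}\Big|_{\bT}
= \prod_{i=1}^s\frac{\theta_i/2}{\sin(\theta_i/2)}\cdot\sum_{g\ge0}\lambda^{2g}N_{g,\beta,\vmu}(\gamma),
$$
where $\theta_i = m_id_i\ep_i\lambda/u_i$.
\end{theorem}

The $\ep_i$ are weights of $T'$ and the open invariants are constants. So Theorem \ref{thm:main2} follows from Theorem \ref{thm:all}.

\subsection{Contributions of cut points}
We partially compactify the chart \eqref{eqn:chart}. Let $S$ be the closure of $\{xy=t\}$ in $\bP^1_x\times\bP^1_y\times\bC_t$. It is a smooth surface, proper over $\bC_t$, with disjoint sections $D_x = \{x=\infty\}$ and $D_y = \{y=\infty\}$. The form $dx\wedge dy$ trivializes $K_S+D_x+D_y$. Let $w$ and $u$ be the weights of $x$ and $t$. The \emph{cut tube} is $[S\times(L\oplus L^{-1})/G]$, relative to $D_x$ and $D_y$.

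We allow $n$ \emph{ordinary} markings, with insertions $\one_k$ for $k\in G_0$ (possibly $k=1$). We also allow at most one \emph{special} marking, with insertion
$$
\phi_k = [Y]\one_k \ \text{ if } k\in G_0, \qquad \phi_k = \one_k \ \text{ if } k\notin G_0 .
$$
Here $Y \subset S$ is the closure of the $y$-axis. The class $[Y]$ restricts to $w$ at the origin, to $0$ on $D_x$, and to $u$ on $D_y$.

Let $\cM$ be a space of connected nonconstant genus-$g$ relative maps to $[S/G]$, with $\ell \ge 1$ relative markings of prescribed windings. Put
\begin{equation}\label{eqn:T}
I = \int_{[\cM]^\vir}\Lambda_g^\vee(-u)\cdot(\text{insertions}), \qquad
\cT = (-u^2)^{-g}\,u\;\eu(-H^\bullet(C,L\oplus L^{-1}))\;I .
\end{equation}
The Euler class is the monomial \eqref{eqn:mumford}. Thus $(-u^2)^{g-1}\cT$ is the invariant of the product of the cut tube with a line of weight $-u$. Below, $E^0$ refers to $V = L\oplus L^{-1}$. Define numbers $\mathsf{b}_g$ by $\sum_g \mathsf{b}_g\theta^{2g} = (\theta/2)/\sin(\theta/2)$.

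\begin{lemma}\label{lem:tube}
We have $\cT=0$ except in the following cases.
\begin{enumerate}
\item \emph{Cylinders:} genus zero, no interior marking, and one winding $\mu$ on each of $D_x, D_y$, the two being identified along the fiber $t=1$. Then $\cT = E^0(\mu)$.
\item \emph{Disks:} $\ell=1$ and $n=0$. Then $\cT$ is $u^{1-2g}$ times a Laurent monomial in $\ep$. The monomial depends only on $G$, its action, and the discrete data of the disk.
\end{enumerate}
Consider a disk of winding $\mu=(c,k)$ on $D_x$ with special insertion $\phi_{k'}$. It contributes only if $k'=k$, and then
\begin{equation}\label{eqn:disk}
\cT = (-1)^{\ceil{c}-1}\,u\,E^0(\mu)\,\mathsf{b}_g\Big(\frac{md\,\ep}{u}\Big)^{2g}.
\end{equation}
\end{lemma}

For trivial $G$, formula \eqref{eqn:disk} is equivalent to a computation of Bryan-Pandharipande \cite{BP05}.

\begin{proof}
Without a special marking, $\cM$ has virtual dimension $g-1+\ell+n$. A special marking with $k\in G_0$ raises both this dimension and the degree of the integrand by one. A special marking with $k\notin G_0$ has age one on $S$ and changes neither. So $I$ is homogeneous of degree $1-\ell-n$.

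The function $t$ defines a proper map $\cM\to\bC$. Hence $uI$ is the integral over the virtual fiber at $t=0$, and it is a polynomial. This forces $\ell+n\le2$.

If $\ell+n=2$, then $uI$ is a number, which can be computed non-equivariantly on the fiber at $t=1$. That fiber parametrizes maps to $[\bP^1/G]$. Such maps meet both divisors, so $\ell=2$ and $n=0$. A special insertion vanishes on them. The virtual class of the fiber contains the factor $(-1)^g\lambda_g$ from the trivial normal direction, and so does the integrand. Since $\lambda_g^2=0$ for $g>0$, only the cylinder remains, with $uI=1/(dm)$.

If $\ell=1$ and $n=0$, then $\cM$ lies over $t=0$ and is proper. So $I\in\bQ$, which proves (2).

For the last statement, note that the monodromies of a curve in an abelian group multiply to one. This gives $k'=k$. We compute the number $I$ by localization and let $u\to0$. All edges cover the $x$-axis. Consider one of contact order $c$. At the origin, the sections $\zeta^r x\partial_x$ extend for $r\ge-c$, and the sections $\zeta^r\partial_t$ extend for $r\ge c$. At $D_x$, both extend for $r\le0$. Here $r \in \bZ$. Therefore
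\begin{equation}\label{eqn:edgeS}
E(e) = \frac{1}{dm}\,\frac{\prod_{0<r<c}(u-r\omega)}{\prod_{0<r\le c}r\omega}, \qquad \omega = w/c .
\end{equation}
These factors and the vertex factors at the origin are regular at $u=0$.

Suppose that there is a rubber curve. It is connected because $\ell=1$. If it has genus $g'$ and meets $r$ edges, then \eqref{eqn:rubber} and the integrand supply the factor
$$
u^{r-1}\Lambda^\vee_{g'}(u)\Lambda^\vee_{g'}(-u) = \pm u^{r-1+2g'}.
$$
This vanishes at $u=0$ unless $r=1$ and $g'=0$. In that case stability puts the special marking on the rubber, where $\phi_k$ is zero. So only one graph survives. It has one edge, and one vertex of genus $g$ that carries the marking.

At $u=0$, the product of \eqref{eqn:edgeS} with the coefficient of $\phi_k$ at the origin is $(-1)^{\ceil{c}-1}/(dm)$. Indeed, the coefficient is $w = c\omega$ when $c\in\bZ$, and it is $1$ otherwise. The vertex factor is $1$ for $g=0$. For $g>0$, the map from its moduli space to $\Mbar_{g,2}$ has degree $|G|^{2g-1}$, and the tangent space at the origin is balanced. By \eqref{eqn:loc}, \eqref{eqn:mumford} and the formula $\int_{\Mbar_{g,2}}\lambda_g\psi_1^{2g-1}=\mathsf{b}_g$ of \cite{FP00}, the vertex factor is
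$$
|G|^{2g}(-w^2)^g\int_{\Mbar_{g,2}}\frac{(-1)^g\lambda_g}{\omega-\psi_1} = (|G|c)^{2g}\mathsf{b}_g = (md)^{2g}\mathsf{b}_g .
$$
Finally, the Euler class in \eqref{eqn:T} equals $(-\ep^2)^g\,dm\,E^0(\mu)$. This gives \eqref{eqn:disk}.
\end{proof}

\subsection{Vanishing arguments}
Let $\Gamma$ be a connected localization graph of $\tcX$ or $\cW$. We call it a \emph{web graph} if all its edges lie over $H_0$. Let $j\ge0$. A simple node is \emph{$j$-resonant} if block $j$ has two coordinates there and its edges cover these two axes with equal contact orders. Such a node lies over $H_j$, and its edges do not. Let $A_j\subseteq\Gamma$ be the subgraph formed by the edges over $H_j$ and the vertices over $H_j$ that are not $j$-resonant. Put
$$
\nu_j = \#\{\text{edges not in }A_j\}-\#\{\text{vertices not in }A_j\} = \chi(A_j)-\chi(\Gamma).
$$

\begin{lemma}\label{lem:order}
Apart from the insertions, the contribution of $\Gamma$ is $\prod_j u_j^{\nu_j}$ times a rational function whose denominator is a product of linear forms that are nonzero on $T'$.
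\end{lemma}

\begin{proof}
We list the factors of \eqref{eqn:loc} that matter, using the description of the charts in Section \ref{sect:closed}.

An edge lies over exactly one $H_i$, $i \ge 0$. Its two normal directions in block $i$ have $T'$-weights transverse to the edge. So all weights in their cohomology are nonzero on $T'$, as are the moving weights of the tangent direction. For each $j\ne i$ there is one more normal direction, with sections $\zeta^r\partial_{t_j}$ of weight $u_j-r\omega$. Only $r=0$ gives a weight vanishing on $T'$. This section extends over an endpoint if and only if the endpoint is not over $H_j$. By \eqref{eqn:cech}, the edge contributes $u_j^{1-f}$, where $f$ is the number of such endpoints.

At a vertex $v$ not over $H_j$, the stabilizer fixes the coordinate $t_j$. This direction contributes $\Lambda^\vee_{g_v}(u_j)\,u_j^{\mathrm{val}(v)-1}$. The denominator $\omega+\omega'$ of a simple node vanishes on $T'$ only if the node is $j$-resonant for some $j$, and then it equals $u_j/c$. All other denominators are nonzero on $T'$. When we add up the exponents of $u_j$, the valences cancel the numbers $f$, and $\nu_j$ remains.
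\end{proof}

\begin{proposition}\label{prop:vanish}
\begin{enumerate}
\item In Theorem \ref{thm:zero}, the contribution of each graph is regular along $T'$. It vanishes on $T'$ unless the graph is a web graph.
\item In Theorem \ref{thm:all}, the contribution of each graph can be restricted to $\bT$. It vanishes on $\bT$ unless the graph is a web graph.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Here $\Gamma$ is a tree, so $\nu_j+1$ is the number of components of $A_j$. Let $j\ge1$. An edge that is not over $H_j$ has degree $c$ on $[x_j]$ if it reaches $H_j$ along the $x_j$-axis with contact order $c$. It has degree $-c$ if it does so along the $y_j$-axis, and degree $0$ otherwise. If $A_j$ were empty, these degrees would cancel in pairs at the resonant nodes. This contradicts $[x_j]\cdot\tbeta>0$, so $\nu_j\ge0$.

Suppose that $A_0$ is empty. Then all markings lie over crossings, and in particular $s\ge2$. By Lemma \ref{lem:ins} the insertions supply $u_0^s$, while $\nu_0=-1$. So the contribution is regular and vanishes on $T'$.

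Now suppose that $A_0$ is nonempty. Then every $\nu_j$ is nonnegative, and the contribution is regular. Assume that it is nonzero on $T'$. Then every $A_j$ is connected. By Lemma \ref{lem:ins}, the marking with insertion $\tgamma_j$ lies over $q_j$ for each $j$. If $A_0\ne\Gamma$, the tree $\Gamma$ has a leaf $v$ outside the subtree $A_0$. A leaf is not resonant, so $v$ lies over a crossing $H_i\cap H_j$. Say that its edge lies over $H_i$. Then $v$ is an isolated vertex of $A_j$. But $A_j$ also has a vertex over $q_j$, which contradicts its connectedness. Hence $A_0=\Gamma$.

(2) The weights $u_j$ with $j\ge1$ are nonzero on $\bT$, so only $\nu_0$ matters. All vertices lie over the web. The edges off the web are joined by the $0$-resonant nodes into chains. Each chain runs monotonically along a line, so it has one more edge than it has resonant nodes. Thus $\nu_0$ is the number of chains.
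\end{proof}

\subsection{Decomposition of the web graphs}
Let $\cZ$ be either $\cW$ or $\tcX\times\bC^s$. In the second case we call the extra coordinates $t_{s+1},\dots,t_{2s}$ and their weights $u_{s+1},\dots,u_{2s}$. In both cases we restrict to $u_0=0$ and $u_{s+i}=-u_i$, and we put
$$
\varpi = \prod_{i=1}^s(-u_i^2).
$$

Cut $\cX$ at \emph{all} cut points, using the framing $\xi_j$ at the points of $H_j$. Away from the cut points, the functions $t_j$ identify $\cZ$ near the web with the product of a piece and $\bC^{2s}$. Suppose that $h_j<0$ on the piece exactly for $j\in J$. Then the piece lies in the divisors $x_j=0$ for $j\in J$ and $y_j=0$ for the other $j$. The form of the rays shows that a weight $w \in M'_\bQ$ of the piece becomes
\begin{equation}\label{eqn:shift}
w+\sum_{j\in J}\inner{w,\xi_j}u_j .
\end{equation}

By \eqref{eqn:chart}, the neighborhood in $\cZ$ of the lines over the web is obtained by gluing these products to one copy of (cut tube)$\,\times\,\bC^{2s-1}$ for each cut point. At each glued end, $V = L\oplus L^{-1}\oplus\bC^{2s}$ is balanced.

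We extend the insertions as follows. On the tube at $q_i$, the class $\tgamma_i$ becomes the special insertion $\kappa(\mu_i)\phi_{k_i}$. In all other cases an insertion extends over a tube as a scalar multiple of an ordinary insertion, possibly zero. This is possible by Lemma \ref{lem:ins}. The ends of the pieces receive the values of the adjacent tubes. Then $\tgamma_i$ is divisible by $u_i$ on every piece.

A \emph{configuration} is a connected graph whose vertices are labeled by discrete data of connected relative maps, either to a piece or to a cut tube. Its edges match all relative markings across the glued ends. We only allow cylinders and disks on the cut tubes. A disk is \emph{marked} if it carries a special marking. The weight of a configuration is
\begin{equation}\label{eqn:weight}
\frac{1}{|\Aut|}\prod(\text{invariants of pieces})\prod\cT\prod_{\text{edges}}\frac{1}{E^0(\mu)},
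\end{equation}
where the pieces have the weights \eqref{eqn:shift} and each marked disk includes its factor $\kappa(\mu_i)$.

\begin{proposition}\label{prop:decomp}
The sum over the web graphs of $\cZ$ of genus $g$ and a given class equals $\varpi^{g-1}$ times the total weight of the configurations of that genus and class.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:glue}(2) at all ends and take connected parts. By \eqref{eqn:loc}, \eqref{eqn:mumford} and \eqref{eqn:rubber}, the factor $\bC^{2s}$ multiplies a connected genus-$g'$ invariant of a piece by $\varpi^{g'-1}$. It multiplies $1/E^0$ by $\varpi$. On a cut tube, the factor $\bC^{2s-1}$ consists of a line of weight $-u$ and $s-1$ opposite pairs, so the invariant there is $\varpi^{g'-1}\cT$. These powers multiply to $\varpi^{g-1}$. By Lemma \ref{lem:tube}, only cylinders and disks occur on the cut tubes.
\end{proof}

The degree of a configuration on $[x_j]$ is the sum of the contact orders of its disks over $H_j$, counted positively on $D_x$ and negatively on $D_y$. We call a configuration \emph{principal} if its disks are exactly $s$ marked disks, one at each $q_i$. For the classes that we consider, the disk at $q_i$ then meets $D_x$ with contact order $c_i$. By Lemma \ref{lem:tube}, it contributes only if its winding is $\mu_i$.

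\begin{lemma}\label{lem:principal}
If the shifts in \eqref{eqn:shift} are omitted, the total weight of the principal configurations of genus $g$ over $\tbeta$ is
$$
u_1\cdots u_s\sum_{g_0+\dots+g_s=g}N_{g_0,\beta,\vmu}(\gamma)\prod_{i=1}^s\mathsf{b}_{g_i}\Big(\frac{m_id_i\ep_i}{u_i}\Big)^{2g_i}.
$$
\end{lemma}

\begin{proof}
A cylinder on a cut tube and its two edges together have weight $1/E^0(\mu)$. So they act as a direct matching between the two adjacent pieces. At a cut point other than the $q_i$, all relative markings are matched in this way, and Lemma \ref{lem:glue}(2) undoes the cut. At $q_i$, all of them are matched except the one attached to the marked disk. By \eqref{eqn:disk}, this disk and its edge contribute
$$
(-1)^{\ceil{c_i}-1}\kappa(\mu_i)\,u_i\,\mathsf{b}_{g_i}(m_id_i\ep_i/u_i)^{2g_i}.
$$
The classes agree by Section \ref{sect:data}, so the rest is $R_{g_0,\beta,\vmu}(\gamma)$.
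\end{proof}

\subsection{The genus-zero correspondence}
\begin{proof}[Proof of Theorem \ref{thm:zero}]
By Proposition \ref{prop:vanish}(1), the invariant is regular along $T'$. To compute its restriction we may keep only the web graphs, set $u_0=0$, and then set $u_1=\dots=u_s=0$.

In genus zero, passing from $\tcX$ to $\tcX\times\bC^s$ divides each contribution by $\prod_i(-u_i)$. By Proposition \ref{prop:decomp}, the sum over the web graphs of $\tcX$ is therefore the total weight of the configurations divided by $u_1\cdots u_s$.

Since $[x_i]\cdot\tbeta>0$, every configuration has a disk over each $H_i$. By Lemma \ref{lem:tube}(2), each such disk supplies a factor $u_i$. All remaining factors are regular at $u_1=\dots=u_s=0$. So a configuration contributes only if it has exactly one disk over each $H_i$. If that disk is unmarked, then $\tgamma_i$ is inserted on a piece and supplies a second factor $u_i$. Hence only the principal configurations contribute. The shifts \eqref{eqn:shift} vanish at $u_1=\dots=u_s=0$, and Lemma \ref{lem:principal} completes the proof.
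\end{proof}

\subsection{The all-genus correspondence}
\begin{proof}[Proof of Theorem \ref{thm:all}]
By Propositions \ref{prop:vanish}(2) and \ref{prop:decomp}, we have to sum the weights of the configurations of $\cW$ over all $\beta'\mapsto\tbeta$.

The cut points come in adjacent pairs, one on $H_i$ and one on $H_{s+i}$. The piece between them is a trivial tube, so it carries only cylinders. On every other piece, $h_i$ and $h_{s+i}$ have the same sign for all $i$. Since $u_{s+i}=-u_i$, the shifts \eqref{eqn:shift} cancel there. On a trivial tube only the weight $\ep$ matters, and it is not shifted because $\inner{\ep,\xi_i}=0$. We may thus omit all shifts.

A cylinder on a trivial tube cannot be attached to disks at both ends. Otherwise these three vertices would form the whole configuration, and its degree on each $[x_i]+[x_{s+i}]$ would be zero. So every disk is attached to a piece outside the strips, either directly or through two cylinders. The two cylinders and the two additional edges have total weight $1$.

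Collapsing the strips now turns a configuration of $\cW$ into one of $\tcX \times \bC^s$ of class $\tbeta$. Conversely, such a configuration lifts by choosing, for each unmarked disk, one of the two cut points of its pair. Every lift has a class $\beta'\mapsto\tbeta$. Since $\tcX$ is quasi-projective, there are finitely many configurations of class $\tbeta$ and genus $g$. This proves the finiteness statement.

The two cut points of a pair have the same group $G$, the same action, and the same weight $\ep$. Their weights $u$ are $u_i$ and $-u_i$. By Lemma \ref{lem:tube}(2), the weight of a disk is odd in $u$. The two choices for an unmarked disk therefore cancel. Only configurations without unmarked disks remain. As $c_i>0$, these have a disk over each $H_i \cup H_{s+i}$, so they are principal. The theorem now follows from Lemma \ref{lem:principal} and the identity $\varpi^{g-1}=(-1)^{s(g-1)}(u_1\cdots u_s)^{2g-2}$.
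\end{proof}

\section{Application to BPS integrality}\label{sect:BPS}

Let $\cX$ be a smooth toric Calabi-Yau 3-fold with outer branes on distinct legs, as in \cite[Section 7]{YZZ25}. We give the branes arbitrary integral framings, so that $a_i=1$. The groups at the $q_i$ are then trivial, and $\tgamma_i=[x_i]\Theta_i$ does not depend on the windings. Write $N_\beta$ for the genus-zero open invariant without insertions. Its windings are determined by $\beta\in H_2(\cX,\cL;\bZ)$.

Yu \cite[Theorem 1.1]{Yu24} proved the integrality of the open BPS invariants for any integral framings. In our case it says that the numbers $n_\beta$ defined by
$$
N_\beta=(-1)^s\sum_{k\mid\beta}k^{s-3}n_{\beta/k}
$$
are integers. On the closed side, the Klemm-Pandharipande formula \cite{KP08} defines numbers $\widetilde n_\beta$ by
$$
\inner{\tgamma_1,\dots,\tgamma_s}^{\tcX}_{0,\tbeta}\Big|_{T'}=\sum_{k\mid\beta}k^{s-3}\,\widetilde n_{\beta/k}.
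$$
Theorem \ref{thm:zero} and M\"obius inversion give the following result.

\begin{corollary}\label{cor:BPS}
For every $s$-tuple of integral framings, we have $\widetilde n_\beta=(-1)^sn_\beta\in\bZ$.
\end{corollary}

\section{Example: $\bC^3$}\label{sect:example}

Let $\cX=\bC^3$, with weights $w_1+w_2+w_3=0$. Put $\cL_i$ on the $i$-th axis, and take the cyclic framings
$$
\xi_1=(1,0,-1),\qquad \xi_2=(-1,1,0),\qquad \xi_3=(0,-1,1).
$$
No two of them are parallel. The line $H_i$ meets the web only at $q_i$.

\subsection{Two branes}
For $\cL_1\sqcup\cL_2$, the closed geometry is the total space of $\cO(-A)^{\oplus2}\oplus\cO(-B)$ over the blow-up of $\bP^2$ at a point. Here $A=[x_1]$ is the class of a line and $B=[x_2]$ is the fiber class. It is the local geometry of a Looijenga pair, of the kind studied in \cite{BBvG24}. Both insertions equal the point class $AB$. We check Theorem \ref{thm:zero} up to sign in two degrees.

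Let $(d_1,d_2)=(2,1)$. On the open side, the graph without rubber contributes $\pm w_3/w_1$, and the only other graph contributes a rational multiple of $\ep_1/w_1$. Evaluating on $\xi_1$ gives $N=\pm1$. On the closed side, the conics through the blown-up point and two general points form a plane. The obstruction bundle on this plane is $\cO(-1)^{\oplus2}$, so the invariant is $1$.

Let $(d_1,d_2)=(1,2)$. The open invariant is the value of $\pm w_3/w_2$ on $\xi_2$, which is $0$. On the closed side, a connected curve of class $\tbeta$ projects to a line through the blown-up point. It cannot pass through two general points, so the invariant is $0$. With parallel framings, these two open invariants would vanish simultaneously.

\subsection{Three branes}
For $\cL_1\sqcup\cL_2\sqcup\cL_3$, the open invariants are those of the topological vertex in its cyclic framing. Each $a_i$ equals $1$, and any two of the $\xi_i$ form a basis of $N'$. So all cut points and crossings have trivial stabilizers. The closed geometry is the smooth semi-projective Calabi-Yau 6-fold $\bC^9/\!\!/(\bC^*)^3$ with charges
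$$
\begin{array}{ccccccccc}
z_1&z_2&z_3&x_1&y_1&x_2&y_2&x_3&y_3\\ \hline
1&0&-1&1&-1&0&0&0&0\\
-1&1&0&0&0&1&-1&0&0\\
0&-1&1&0&0&0&0&1&-1
\end{array}
$$
at a level with three positive entries. Corollary \ref{cor:BPS} verifies the Klemm-Pandharipande conjecture for this 6-fold with the insertions $\tgamma_1,\tgamma_2,\tgamma_3$, in all classes with $d_1,d_2,d_3\ge1$.

\end{document}
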